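# A Multifractal Lower Bound for the Critical Exponent of the Anderson Transition in the Orthogonal Universality Class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a differential inequality for Anderson's model of localisation. It bounds the response of the density correlator to a change of disorder by a determinant built from two eigenfunctions. For the critical exponent it gives $\nu\ge 1/(d-\mu)$, where $\mu$ is the multifractal exponent of that determinant. This is stronger than the bound $\nu\ge 2/d$ whenever $\mu>d/2$. It becomes $\nu\ge1/2$, in any dimension, if the conductivity of a single bond scales like that of the bulk. On the Bethe lattice we show that these two conductivities are exactly proportional.

**Keywords:** Anderson transition, critical exponent, multifractality, differential inequality, Minami determinant

## 1. Introduction

Sufficiently strong disorder localises the eigenstates of a particle in a random potential [1]. For $d>2$ this happens at a continuous transition, where the localisation length diverges as $\xi\sim|W-W_c|^{-\nu}$ [2,3]. We study the dependence of $\nu$ on the dimension $d$ for orthogonal symmetry.

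Ueoka and Slevin [4] found numerically that $\nu=1.156\pm.014$ in $d=4$ and $\nu=0.969\pm.015$ in $d=5$. They also improved the Borel-Padé resummation of the expansion in $\epsilon=d-2$ by imposing

$$\nu\to\tfrac12\qquad(d\to\infty). \tag{1}$$

Later work includes a resummation of the $\beta$-function [5], simulations up to $d=6$ [6,7], a loop expansion around the Bethe lattice [8] and a phenomenological $1/d$ expansion [9]. In all of it Eq. (1) is an input, an extrapolation or a result of a tree approximation.

One reason for the present work is that little is rigorously known about $\nu$ on the hypercubic lattice. The best general constraint we know of is the bound of Chayes, Chayes, Fisher and Spencer [10],

$$\nu\ge 2/d . \tag{2}$$

It tends to zero at large $d$, and so lends no support to Eq. (1).

A second reason is to relate $\nu$ to the structure of the critical eigenfunctions. Janssen [11] argued heuristically for bounds on $\nu$ in terms of the ordinary multifractal spectrum. We use instead the exponent $\mu=x_{(1,1)}$ of the antisymmetrised product of two eigenfunctions [12,13], and obtain

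$$\nu\ge\frac{1}{d-\mu}. \tag{3}$$

The theorem behind Eq. (3) involves no scaling hypothesis. It applies to the box distribution in the range of disorder where Ref. [4] locates the transitions, and to the Lorentzian distribution at any disorder. We do not prove a value for $\mu$. The available analytical information suggests that $d-\mu$ stays close to 2, in which case Eq. (3) supersedes Eq. (2) in high dimensions and is saturated by Eq. (1).

The argument is modelled on the relation between pivotal bonds and $\nu$ in percolation [14]. Here there is no monotonicity, and flux conservation takes its place.

Section 2 contains the differential inequality and Section 3 its consequences for $\nu$. Section 4 compares these with analytical and numerical results, and Section 5 summarises. Two lemmas are proved in the Appendices.

## 2. The differential inequality

### 2.1 The model

Let $H=T+V$ on $\mathbb Z^d$, where $T_{xy}=1$ for nearest neighbours and $T_{xy}=0$ otherwise. The site energies $V_x$ are independent, with one of two distributions.

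* **Box:** uniform on $[-W/2,W/2]$, with $W$ in a compact interval $I\subset(2\pi d,\infty)$.
* **Lorentzian:** density $W/[\pi(v^2+W^2)]$, with $W$ in a compact interval $I\subset(0,\infty)$.

We work at the band centre. Positive constants $C,c$ may change from line to line. In this section they depend only on $d$ and $I$.

For the box distribution, the critical disorders $34.62$ in $d=4$ and $57.3$ in $d=5$ [4] exceed $2\pi d=25.1$ and $31.4$. At larger $d$, $W_c$ is expected to grow as $d\ln d$ [6]. In $d=3$ only the Lorentzian case reaches the transition. Numerically it belongs to the same universality class [15].

### 2.2 Two correlation functions

For $0<\eta<1$ put

$$G=(H-i\eta)^{-1},\qquad \rho=\frac{G-G^\dagger}{2i}=\eta GG^\dagger=\eta G^\dagger G .$$

Then $G^T=G$, and $\rho$ is real, symmetric and positive. The density correlator is

$$F(k;W,\eta)=\eta\sum_x e^{ik\cdot x}\,\mathbb E|G_{0x}|^2 . \tag{4}$$

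It is real, and $F(0)=\mathbb E\rho_{00}$. The function $p(x)=\eta\,\mathbb E|G_{0x}|^2/F(0)$ is the distribution of the displacement after a time of order $1/\eta$.

We use the following theorem of Hislop and Müller [16]. Suppose the single-site density is bounded, and is bounded below by a positive constant on $[-w,w]$. Then the density of states has a positive lower bound almost everywhere on each compact subset of $(-2d-w,2d+w)$. Their bound is explicit, and uniform for $W\in I$. Hence

$$F(0;W,\eta)\ge c . \tag{5}$$

The second correlation function is Minami's determinant [17],

$$Q_r=\mathbb E\left(\rho_{00}\rho_{rr}-\rho_{0r}^2\right)\ge0 . \tag{6}$$

In a finite system with eigenpairs $(E_a,\psi_a)$ and weights $w_a=\eta/(E_a^2+\eta^2)$,

$$Q_r=\mathbb E\sum_{a<b}w_aw_b\,\big[\psi_a(0)\psi_b(r)-\psi_b(0)\psi_a(r)\big]^2 . \tag{7}$$

Only logarithmically small separations will be needed. We set

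$$R=\lceil A\ln(1/\eta)\rceil,\qquad Q(W,\eta)=\max_{|r|_\infty\le2R}Q_r .$$

**Theorem.** *Let $b=8d+1$. There are positive constants $A,C,\eta_0$ such that, for all $\eta<\eta_0$, all $k$, and all $W_1<W_2$ in $I$,*

$$|F(k;W_2,\eta)-F(k;W_1,\eta)|\le C\int_{W_1}^{W_2}\left(1+|\ln\eta|^{b}\,\frac{Q(W,\eta)}{\eta}\right)dW. \tag{8}$$

The idea is as follows. Suppose a small region is coupled to the rest of the sample through only one channel. Flux conservation then makes its contribution to transport linear in $G$ and $G^\dagger$. The average of $G$ is not critical, so a singular response requires two channels. The determinant $Q$ measures the weight of such configurations.

### 2.3 Reduction to one box

It suffices to prove Eq. (8) on a torus of large side $L$, with $k\in(2\pi/L)\mathbb Z^d$. Indeed, at fixed $\eta$ the Combes-Thomas estimate [18] gives exponential decay of $G$, uniformly in $V$ and $L$. Thus $F$ and $Q$ converge uniformly as $L\to\infty$, and Eq. (5) holds on all large tori.

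Let $K=\eta G$ and $U=\mathrm{diag}(e^{ik\cdot x})$, and define

$$f=\mathrm{Tr}\,(UKU^\dagger K^\dagger),\qquad\text{so that}\qquad \mathbb Ef=\eta L^dF(k).$$

Let $B=\{|x|_\infty\le R\}$ and $n=|B|$. A subscript $B$ on a matrix denotes its $B\times B$ block. We write $\mathbb E_B$ for the average over the site energies in $B$, and $\mathbb E_B^\pm$ for the same average with $V_0$ fixed at $\pm W/2$. Define

$$\mathcal Dg=\begin{cases}\tfrac12(\mathbb E_B^+g+\mathbb E_B^-g)-\mathbb E_Bg&\text{(box)},\\[3pt] \mathbb E_B\!\left[\dfrac{V_0^2-W^2}{V_0^2+W^2}\,g\right]&\text{(Lorentzian)}.\end{cases}$$

This is $W\partial_W$ applied to the distribution of $V_0$ alone. Translation invariance gives

$$\partial_WF=\frac{\mathbb E\,\mathcal Df}{\eta W}. \tag{9}$$

We now fix the site energies outside $B$. All estimates below are uniform in them.

**Lemma 1.** *If $A$ is large enough, then for every matrix $Y$ independent of $V_B$,*

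$$|\mathcal D\,\mathrm{Tr}(YG)|\le C\|Y\|,\qquad |\mathbb E_B\rho_{00}-\mathbb E\rho_{00}|\le C\eta .$$

**Lemma 2.** *There is a reference configuration $V_B'\in[-W/2,W/2]^B$ whose Green function satisfies $\|G_B'\|\le Cn$. Put*

$$\Delta=V_B-V_B',\qquad t=\Delta-\Delta G_B\Delta .$$

*Then $\mathbb P(\|t\|>\tau)\le Cn/\tau$ for all $\tau>0$. This holds under $\mathbb E_B$ and, for the box distribution, also under $\mathbb E_B^\pm$.*

The proofs are in Appendices A and B. A prime will always refer to the reference configuration, so primed quantities do not depend on $V_B$.

### 2.4 Cancellation of the first channel

Let $X$ be the $L^d\times n$ matrix formed by the columns of $\sqrt\eta\,G$ labelled by $B$. Then $X^\dagger X=\rho_B$. The resolvent identity gives

$$X=X'(1-\Delta G_B),\qquad X'=X(1+\Delta G_B'), \tag{10}$$

$$D:=K-K'=-X'\Delta X^T=-X'tX'^T . \tag{11}$$

Since $\rho_B$ is real and $\mathrm{Im}\,t=-\Delta\rho_B\Delta$, it follows that

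$$DD^\dagger=-X'(\mathrm{Im}\,t)X'^\dagger . \tag{12}$$

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\rho_B$. Let $v$ be a unit left singular vector of $X'$ for its largest singular value. Put $\Pi=1-vv^\dagger$, and let a bar denote complex conjugation. Then $\|\Pi X'\|^2=\lambda_2'$. Equations (11) and (12) give

$$\|\Pi D\bar\Pi\|\le\lambda_2'\|t\|,\qquad \|\Pi D\|_2^2\le n\lambda_2'\|t\|, \tag{13}$$

where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

Set $\alpha=v^\dagger Uv$ and $U_1=U-\alpha$. Then $\|U_1\|\le2$. Because $U$ is diagonal,

$$v^\dagger U_1v=\bar v^\dagger U_1\bar v=0 . \tag{14}$$

Substitute $K=K'+D$ in $f$. The term quadratic in $D$ is

$$\mathrm{Tr}(UDU^\dagger D^\dagger)=Z+\alpha\,\mathrm{Tr}(U^\dagger D^\dagger D)+\bar\alpha\,\mathrm{Tr}(U_1DD^\dagger),$$

where

$$Z=\mathrm{Tr}(U_1DU_1^\dagger D^\dagger).$$

Flux conservation is the identity $KK^\dagger=K^\dagger K=(K-K^\dagger)/2i$. It shows that $DD^\dagger$ and $D^\dagger D$ are affine in $K$ and $K^\dagger$. As $\|K'\|\le1$, we obtain

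$$f=f_0+\mathrm{Tr}(Y_1K)+\mathrm{Tr}(Y_2K^\dagger)+Z ,$$

where $f_0,Y_1,Y_2$ are independent of $V_B$ and $\|Y_j\|\le C$. The operation $\mathcal D$ annihilates $f_0$ and commutes with complex conjugation. Lemma 1 therefore gives

$$|\mathcal Df|\le C\eta+|\mathcal DZ| . \tag{15}$$

To estimate $Z$, write

$$D=D_0+D_1,\qquad D_0=(v^\dagger D\bar v)\,vv^T,\qquad D_1=\Pi D+vv^\dagger D\bar\Pi .$$

Note that $\|D\|\le2$. Expanding $Z$ produces three kinds of term.

* The term containing $D_0$ twice vanishes by Eq. (14).
* One mixed term is $\overline{(v^\dagger D\bar v)}\;v^\dagger U_1D_1U_1^\dagger\bar v$. By Eq. (14), $D_1$ may be replaced here by $\Pi D_1\bar\Pi=\Pi D\bar\Pi$. Its modulus is thus at most $8\|\Pi D\bar\Pi\|$. The other mixed term obeys the same bound for the same reason.
* The last term is at most $4\|D_1\|_2^2\le8\|\Pi D\|_2^2$, because $D\bar\Pi=(\Pi D)^T$.

Also $|Z|\le4\|D\|_2^2\le16n$, since $D$ has rank at most $n$. Together with Eq. (13), these bounds give

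$$|Z|\le24\,n\min\{1,\lambda_2'\|t\|\}.$$

By Lemma 2, the mean of the minimum is at most $\eta^2+\int_{\eta^2}^1Cn\lambda_2'\,ds/s$. Since $n\eta\le C$, Eq. (15) becomes

$$|\mathcal Df|\le C\eta+Cn^2|\ln\eta|\,\lambda_2' . \tag{16}$$

The largest eigenvalue $\lambda_1'$ has dropped out.

### 2.5 From the second channel to the determinant

Let $\Omega$ be the event that $|V_x|\le C_1n$ for all $x\in B$, where $C_1$ is a large constant. For the box distribution this event is certain.

For the Lorentzian distribution we use $\int\rho_{00}\,dV_0=\pi$. Each site $x\neq 0$ then contributes at most $C\,\mathbb P(|V_x|>C_1n)$ to $\mathbb E_B[\rho_{00}1_{\Omega^c}]$. The site $0$ contributes at most $C(C_1n)^{-2}$. The total is at most $C/C_1$.

In both cases Eq. (5) and Lemma 1 show that, for large $C_1$ and small $\eta_0$,

$$\mathbb E_B[\rho_{00}1_\Omega]\ge c . \tag{17}$$

On $\Omega$, the second identity in Eq. (10) gives

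$$\lambda_2'\le(1+\|\Delta\|\,\|G_B'\|)^2\lambda_2\le Cn^4\lambda_2 .$$

Multiply this by $\rho_{00}1_\Omega$, use $\rho_{00}\le\lambda_1$, and average over $V_B$. With Eq. (17),

$$\lambda_2'\le Cn^4\,\mathbb E_B[\lambda_1\lambda_2]\le Cn^4\sum_{\{x,y\}\subset B}\mathbb E_B\left(\rho_{xx}\rho_{yy}-\rho_{xy}^2\right). \tag{18}$$

The last step holds because the principal $2\times2$ minors of $\rho_B$ sum to $\sum_{i<j}\lambda_i\lambda_j$.

Inserting Eq. (18) in Eq. (16) removes all dependence on the reference configuration. Averaging over the sites outside $B$ gives

$$\mathbb E|\mathcal Df|\le C\eta+Cn^8|\ln\eta|\,Q .$$

Since $n\le C|\ln\eta|^d$, integration of Eq. (9) proves the Theorem. ∎

## 3. The bound on the critical exponent

### 3.1 The localisation length

Let $W_c$ be an interior point of $I$. We define the localisation length of the infinite system by

$$\xi(W)^2=\sup_{0<\eta<1}\sum_xx_1^2\,p(x).$$

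We measure the spreading at $W_c$ by $\ell(\eta)=1/k_*$. Here $k_*$ is the smallest positive wave number along the first axis for which $F(k_*;W_c,\eta)\le\frac12F(0;W_c,\eta)$. If there is none, we set $\ell=0$.

**Corollary 1.** *For small $\delta>0$ and $\eta<\eta_0$, the inequality $\xi(W_c+\delta)\le\ell(\eta)/2$ implies*

$$\max_{W_c\le W\le W_c+\delta}\frac{Q(W,\eta)}{\eta}\ge\frac{c}{\delta\,|\ln\eta|^{b}} . \tag{19}$$

*Proof.* At $W_c$, the quantity $F(k_*)-\frac34F(0)$ is at most $-\frac14F(0)$. At $W_c+\delta$ it is positive, because there $F(k_*)\ge(1-k_*^2\xi^2/2)F(0)\ge\frac78F(0)$. By Eq. (5) it changes by at least a constant. Now apply Eq. (8) at $k=k_*$ and $k=0$. ∎

Thus $Q/\eta$ must reach $1/\delta$, up to logarithms, before the wave packet can distinguish the insulator from the critical point. This power of $\delta$ does not depend on $d$.

**Corollary 2.** *Suppose that for some $z,\zeta>0$ and all small $\eta$,*

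$$\ell(\eta)\ge c\,\eta^{-1/z},\qquad \frac{Q(W,\eta)}{\eta}\le C\eta^{-\zeta/z}\quad\text{for }0\le W-W_c\le\eta^{\zeta/z}. \tag{20}$$

*Then, for all small $\delta>0$,*

$$\xi(W_c+\delta)\ge c\left(\delta\,|\ln\delta|^b\right)^{-1/\zeta}. \tag{21}$$

*In particular $\nu\ge1/\zeta$.*

*Proof.* Choose $\eta$ so that $\eta^{\zeta/z}=C_2\,\delta|\ln\delta|^b$. For small $\delta$ we have $\delta\le\eta^{\zeta/z}$ and $|\ln\eta|\le(z/\zeta)|\ln\delta|$. If $C_2$ is large, Eq. (20) contradicts Eq. (19). Hence $\xi(W_c+\delta)>\ell(\eta)/2$, which gives Eq. (21). ∎

At the Anderson transition the accepted dynamical exponent is $z=d$, so the length set by $\eta$ is $L_\eta=\eta^{-1/d}$ [3]. The exponent $\mu$ is defined by the critical decay $Q_r\sim L_\eta^{-\mu}$ of Eq. (7), with a prefactor that is a power of $r$ [12,13]. For $|r|_\infty\le2R$ that prefactor is only logarithmic. Equation (20) then corresponds to any $\zeta>d-\mu$, and Corollary 2 becomes Eq. (3).

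### 3.2 The exponent of one-parameter scaling

The same bound holds for the exponent extracted by finite-time scaling, as in the kicked rotor experiments [19]. Assume that, as $\eta\to0$,

$$F\big(\kappa/L_\eta;\,W_c+\phi L_\eta^{-1/\nu},\eta\big)\to\mathcal F(\kappa,\phi),$$

where $\mathcal F$ depends non-trivially on $\phi$. Assume also that $Q\le L_\eta^{-\mu+o(1)}$, uniformly for bounded $\phi$.

Choose two values of $\phi$ at which $\mathcal F$ differs. Equation (8) gives

$$c\le L_\eta^{-1/\nu}\left(1+L_\eta^{\,d-\mu+o(1)}\right).$$

Letting $\eta\to0$ yields $1/\nu\le d-\mu$.

### 3.3 The meaning of $d-\mu$

For a bond $e=(x,y)$ let $j_e=|x\rangle\langle y|-|y\rangle\langle x|$. Up to a constant, the non-local Kubo conductivity is

$$\sigma(e,e')=\mathbb E\,\mathrm{Tr}(j_e\rho\,j_{e'}^T\rho).$$

Direct evaluation gives $\sigma(e,e)=2Q_{y-x}$. Now take $e$ along the first axis. The identity $[x_1,G]=-G[x_1,H]G$ gives the bulk conductivity,

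$$\sum_{e'\parallel e}\sigma(e,e')=\eta\,F(0)\sum_xx_1^2\,p(x). \tag{22}$$

At criticality the whole sum scales as $\eta L_\eta^2$, while its diagonal term scales as $\eta L_\eta^{d-\mu}$. If the diagonal term is no larger in order than the sum, then $d-\mu\le2$ and

$$\nu\ge\tfrac12 . \tag{23}$$

On the Bethe lattice the corresponding quantities are exactly proportional. Let $m$ be the coordination number, and let $\chi$ project on the sites on one side of $e$. Then $[\chi,H]=\pm j_e$, and so

$$\eta^2\,\mathbb E\|[\chi,G]\|_2^2=\sigma(e,e).$$

The bond $e$ separates $2s(m-1)^{s-1}$ ordered pairs of sites at distance $s$. There are $m(m-1)^{s-1}$ sites at distance $s$ from the origin. Therefore, for every $W$ and $\eta$,

$$\frac m2\,\sigma(e,e)=\eta\,F(0)\sum_x\mathrm{dist}(0,x)\,p(x). \tag{24}$$

When the tree represents $d=\infty$, each step is along a new axis and $\mathrm{dist}(0,x)=|x|^2$. Thus $\sigma(e,e)/\eta$ is exactly proportional to the mean square displacement. This is the analogue of $d-\mu=2$.

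## 4. Discussion

Equations (2) and (3) together give

$$\nu\ge\max\left\{\frac2d,\ \frac1{d-\mu}\right\}.$$

Minami's estimate $Q_r\le C$ [17] shows that $\mu\ge0$. Deciding which bound is stronger requires the value of $\mu$, and the information used for that in this section is not rigorous.

Near two dimensions, the three-loop anomalous dimensions of the non-linear $\sigma$ model [12] give $\mu=\epsilon+O(\epsilon^4)$. Hence

$$d-\mu=2+O(\epsilon^4).$$

Equation (24) points to the same value at $d=\infty$. We do not expect $d-\mu$ to be exactly 2 in between. However, Eq. (3) improves on Eq. (2) as soon as $d-\mu<d/2$. Any bound on $d-\mu$ that is uniform in $d$ keeps $\nu$ away from zero, which Eq. (2) cannot do.

The Bethe lattice also suggests that the power of $Q/\eta$ in Eq. (8) is optimal. In its localised phase, as $\eta\to0$, the probability of a displacement $s$ behaves as $s^{-3/2}e^{-c\delta s}$, where $\delta=W-W_c$ [8,20]. The derivative of this distribution with respect to $W$ has total weight of order $\delta^{-1/2}$. By Eq. (24), $\sigma(e,e)/\eta$ is of the same order. The two sides of the inequality therefore diverge with the same power.

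In field-theoretic language, $d-\mu$ is the scaling exponent of a weak random vector potential [21]. Equation (3) then states that the associated orthogonal-to-unitary crossover exponent, $\nu(d-\mu)$, is at least one.

Read in the other direction, Eq. (3) turns measurements of $\nu$ into constraints on the critical eigenfunctions. Table I lists these.

**Table I.** Published estimates of $\nu$ and the upper bounds on $\mu$ that they imply.

| $d$ | $\nu$ | $2/d$ | upper bound $d-1/\nu$ on $\mu$ | Eq. (3) is the stronger bound if |
|---|---|---|---|---|
| 3 | $1.571\pm.004$ [15] | $0.667$ | $2.363\pm.002$ | $\mu>1.5$ |
| 4 | $1.156\pm.014$ [4] | $0.500$ | $3.135\pm.011$ | $\mu>2$ |
| 5 | $0.969\pm.015$ [4] | $0.400$ | $3.968\pm.016$ | $\mu>2.5$ |
| 6 | $0.78\pm.06$ [22] | $0.333$ | $4.72\pm.10$ | $\mu>3$ |

## 5. Conclusions

We have proved that the sensitivity of the density correlator to disorder is controlled, up to logarithms, by Minami's determinant. This gives the inequality $\nu(d-\mu)\ge1$ between the localisation length exponent and a multifractal exponent.

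We have not proved Eq. (1), nor $\nu\ge1/2$ unconditionally. The latter now reduces to comparing the conductivity of one bond with that of the bulk, a comparison that is an identity on the Bethe lattice. A numerical determination of $\mu$ in $d=5$ and $d=6$ would show how much Eq. (3) gains over Eq. (2) in those dimensions.

## Appendix A: Proof of Lemma 1

The matrix $G$ is symmetric and holomorphic in each $V_x$ for $\mathrm{Im}\,V_x<\eta$. It satisfies $\|G\|\le1/\eta$ when all $\mathrm{Im}\,V_x\le0$.

### Box distribution

We combine a random walk expansion with contour deformation, as in Ref. [23]. We deform only at visited sites and stop after $R$ steps. This makes the result uniform in the environment of $B$.

Let $\mathcal C$ be the lower semicircle from $-W/2$ to $W/2$. On it $|v-i\eta|\ge W/2$. For a function $g$ holomorphic in the above domain, define the seminorm

$$[g]=\sup_{S\subset B}\ \sup_{V_S\in\mathcal C^S}\big|\mathbb E_{B\setminus S}\,g\big| .$$

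For every $x\in B$,

$$[g]\le\frac\pi W\,[(V_x-i\eta)g]. \tag{A1}$$

Indeed, if $x\in S$ we divide by $V_x-i\eta$, which costs $2/W$. If $x\notin S$ we first move the $V_x$ integral to $\mathcal C$, which costs a further factor $\pi/2$.

Put $q=2\pi d/W<1$, and choose $A$ so that $q^R\le\eta^2$ throughout $I$. Suppose that holomorphic vectors $\psi,\varphi$ satisfy $(H-i\eta)\psi=\varphi$ on $B$. Equation (A1) gives

$$[\psi_x]\le\frac\pi W[\varphi_x]+q\max_{y\sim x}[\psi_y]\qquad(x\in B).$$

Iterating $R$ times from the origin,

$$[\psi_0]\le C\max_{x\in B}[\varphi_x]+\eta^2\max_{x\in B}[\psi_x]. \tag{A2}$$

First take $\psi=GY^T|x\rangle$. This gives $[(YG)_{x0}]\le C\|Y\|$ for every $x$. Next take $\psi=GYG|0\rangle$, for which $\varphi=YG|0\rangle$ and $\|\psi\|\le\|Y\|/\eta^2$. This gives $[(GYG)_{00}]\le C\|Y\|$.

Let $h(v)$ be $\mathbb E_{B\setminus\{0\}}\mathrm{Tr}(YG)$ evaluated at $V_0=v$. Its derivative is $-\mathbb E_{B\setminus\{0\}}(GYG)_{00}$, which is bounded by $C\|Y\|$ on $\mathcal C$. Integration by parts gives

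$$\mathcal D\,\mathrm{Tr}(YG)=\frac1W\int_{\mathcal C}v\,\frac{dh}{dv}\,dv ,$$

and the first claim follows.

For the second, let $\tilde G$ have the same $V_B$ but different site energies outside $B$. Apply Eq. (A2) to $\psi=(G-\tilde G)|0\rangle$, for which $\varphi=0$ on $B$. This gives $|\mathbb E_B(G_{00}-\tilde G_{00})|\le2\eta$. Now average over the second environment and take imaginary parts.

### Lorentzian distribution

By the Poisson formula, $\mathbb E_BG=\hat G$, where $\hat G$ is obtained by setting $V_x=-iW$ in $B$. Let $\psi=\hat G|0\rangle$. Varying the width at the origin alone gives

$$\mathcal D\,\mathrm{Tr}(YG)=iW\,\psi^TY\psi .$$

For the first claim it therefore suffices to bound $\|\psi\|$.

Let $\gamma_x=W+\eta$ in $B$ and $\gamma_x=\eta$ outside. Put

$$a_s=\sum_{|x|_\infty\ge s}\gamma_x|\psi_x|^2 .$$

Multiply the equation for $\psi$ by $\bar\psi_x$, sum over $|x|_\infty\ge s$, and take the imaginary part. For $s=0$ this gives $a_0=\mathrm{Im}\,\psi_0$. Since $a_0\ge W|\psi_0|^2$, we get $a_0\le1/W$.

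For $1\le s\le R$, only the bonds between shells $s-1$ and $s$ contribute. Hence

$$a_{s+1}\le a_s\le\frac dW\,(a_{s-1}-a_{s+1}),\qquad\text{so}\qquad a_{s+1}\le\frac{d}{d+W}\,a_{s-1}.$$

For large $A$ it follows that $a_{R-1}\le C\eta$. Therefore $\|\psi\|^2\le a_0/W+a_{R+1}/\eta\le C$.

Finally, let $\tilde\psi$ belong to another environment. Green's formula on $|x|_\infty\le R-1$ expresses $\tilde\psi_0-\psi_0$ as the sum of $\tilde\psi_x\psi_y-\psi_x\tilde\psi_y$ over the bonds between shells $R-1$ and $R$. Its modulus is at most $C(a_{R-1}\tilde a_{R-1})^{1/2}\le C\eta$. This gives the second claim. ∎

## Appendix B: Proof of Lemma 2

We use a form of Wegner's estimate [24]. Let $M$ be a fixed $n\times n$ matrix with $\mathrm{Im}\,M>0$. Let $u$ be real and diagonal, with independent entries whose densities are at most $p_0$. Then

$$\mathbb P\big(\|(u-M)^{-1}\|>\tau\big)\le\frac{4\pi p_0n}{\tau}. \tag{B1}$$

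To see this, put $g=(u-M-i/\tau)^{-1}$. On the event in question $\|g\|>\tau/2$. Since $\mathrm{Im}\,g\ge gg^\dagger/\tau$, this implies $\mathrm{Tr}\,\mathrm{Im}\,g>\tau/4$. Each $g_{xx}$ has the form $(u_x-m_x)^{-1}$, with $m_x$ independent of $u_x$ and $\mathrm{Im}\,m_x>0$. Thus $\mathbb E\,\mathrm{Im}\,g_{xx}\le\pi p_0$, and Markov's inequality gives Eq. (B1).

The Schur complement formula gives $G_B=(V_B-M)^{-1}$, with $M$ independent of $V_B$ and $\mathrm{Im}\,M\ge\eta$. Apply Eq. (B1) with entries uniform on $[-W/2,W/2]$ and $\tau=8\pi n/W$. At least half of these configurations satisfy $\|G_B\|\le8\pi n/W$. Any one of them serves as $V_B'$.

For the box distribution $\|t\|\le W+W^2\|G_B\|$, so Eq. (B1) gives the claim under $\mathbb E_B$. Under $\mathbb E_B^\pm$ we apply Eq. (B1) to $B\setminus\{0\}$ instead. The remaining row and column of $G_B$ are determined by

$$(V_0-i\eta)G_{0x}=\delta_{0x}-\sum_{y\sim0}G_{yx}.$$

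As $|V_0|=W/2$, this gives $\|G_B\|\le C(1+\|G_{B\setminus\{0\}}\|)$, which suffices.

For the Lorentzian distribution, $t=(\Delta^{-1}+G_B')^{-1}$ almost surely. The variables $1/\Delta_x$ are independent Lorentzians of width $W/(W^2+V_x'^2)\ge4/(5W)$. Equation (B1) with $u=-\Delta^{-1}$ and $M=G_B'$ completes the proof. ∎
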